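# The Calogero–Moser correspondence on curves via Horner's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berest and Chalykh classified the ideals of the ring $D$ of differential operators on a smooth affine curve by Calogero–Moser spaces, equivariantly for $\operatorname{Pic}(D)$. We give a short proof of their full theorem. The inverse correspondence comes from applying Horner's rule to one operator of the ideal and then solving one linear equation.

## 1. The theorem

Let $X$ be a smooth irreducible affine curve over $\mathbb C$. Write $A=\mathcal O(X)$, $K=\mathbb C(X)$, $T=\operatorname{Der}A$, and $D$ for the ring of differential operators. Line bundles are represented by fractional ideals $I\subset K$. Let $\gamma^{-1}[I]$ be the set of isomorphism classes of left ideals $M\subset D$ with $[M]=[DI]$ in $K_0(D)$. By Quillen's isomorphism $K_0(D)\cong K_0(A)$, these sets partition the nonzero ideal classes as $[I]$ runs over $\operatorname{Pic}X$. The group $\operatorname{Pic}(D)$ of invertible bimodules acts on $\operatorname{Pic}X$ by $[\mathcal P]\cdot[I]=\gamma[\mathcal P\otimes_D DI]$.

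For an algebra $R$, let $\mathbb D\mathrm{er}(R)=\operatorname{Der}(R,R\otimes R)$. Derivations are taken for the outer bimodule structure. They form a bimodule through the inner structure $a\cdot(x\otimes y)\cdot b=xb\otimes ay$. Put
$$\Delta_R(x)=x\otimes1-1\otimes x,\qquad \Pi^\lambda(R)=T_R\,\mathbb D\mathrm{er}(R)/(\Delta_R-\lambda).$$
Crawley-Boevey proved that $\Pi^1(A)\cong D$ [CB, Theorem 4.7]. As in [BC], we fix such an isomorphism, equal to the identity on $A$.

For $n\ge0$ put
$$B=A[I]=\begin{pmatrix}A&I\\0&\mathbb C\end{pmatrix},\qquad \Pi=\Pi_I=\Pi^{\,e-ne_\infty}(B),$$
where $e,e_\infty$ are the diagonal idempotents. Then $\Pi/(e_\infty)=D$. The *Calogero–Moser space* $\mathcal C_n(X,I)$ is the affine moduli space of $\Pi$-modules $\mathbf V$ of dimension $(\dim e\mathbf V,\dim e_\infty\mathbf V)=(n,1)$.

A form $\eta\in\Omega^1X$ defines an automorphism $\bar\sigma_\eta$ of $D$ that fixes $A$ and sends $\partial\in T$ to $\partial+\eta(\partial)$. It lifts to an automorphism $\sigma_\eta$ of $\Pi$, written out in §2. The form $\eta$ acts on $D$-modules and $\Pi$-modules by twisting by the inverses of these automorphisms. Put
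$$\Lambda=\operatorname{dlog}A^\times,\qquad \Gamma=\Omega^1X/\Lambda,\qquad \overline{\mathcal C}_n(X,I)=\mathcal C_n(X,I)/\Lambda .$$

Finally, let $\tilde A=A\times\mathbb C\subset B$, and for a fractional ideal $Q$ let $\tilde Q=Q\times\mathbb C$. For an $\tilde A$-bimodule $Y$ put $Y^Q=\tilde Q\otimes_{\tilde A}Y\otimes_{\tilde A}\tilde Q^{-1}$. An algebra isomorphism $\Psi:\Pi_J\to\Pi_I^Q$ fixing $e_\infty$ induces an isomorphism $\psi:D\to QDQ^{-1}$. We call $\Psi$ a *lift* of $\mathcal P$ from $I$ to $J$ if $\mathcal P\cong{}_\psi(QD)$. We write $f_\Psi(\mathbf V)$ for $\tilde Q\otimes_{\tilde A}\mathbf V$, regarded as a $\Pi_J$-module through $\Psi$. The maps $f_{\mathcal P}$ of [BC, §4.2] are of this form.

**Theorem** ([BC, Theorem 4.2]).

**(a)** *The functor $\operatorname{Tor}_1^\Pi(D,-)$ induces an injective $\Gamma$-equivariant map $\omega_n:\overline{\mathcal C}_n(X,I)\to\gamma^{-1}[I]$.*

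**(b)** *Together these maps give a bijection $\bigsqcup_{n\ge0}\overline{\mathcal C}_n(X,I)\to\gamma^{-1}[I]$.*

**(c)** *If $[\mathcal P]\cdot[I]=[J]$, then $\mathcal P$ has a lift from $I$ to $J$. For every lift, $f_\Psi:\mathcal C_n(X,I)\to\mathcal C_n(X,J)$ is an isomorphism of varieties. It descends to a bijection $\bar f_{\mathcal P}$ of the quotients by $\Lambda$, and*
$$\omega_n\circ\bar f_{\mathcal P}=(\mathcal P\otimes_D-)\circ\omega_n .$$
*The maps $\bar f_{\mathcal P}$ depend only on $[\mathcal P]$ and define an action of $\operatorname{Pic}(D)$.*

### Earlier proofs

For $X=\mathbb A^1$ the classification is due to Berest and Wilson [BW1], building on [CH1] and [W]. Other proofs in that case use a noncommutative projective plane [BW2] or $A_\infty$-modules [BC07]. The description by Tor is from [BCE].

For general curves, Ben-Zvi and Nevins [BN] classify framed $D$-bundles by a Beilinson transform of dg categories. The theorem above is proved in [BC, §5]. That proof constructs the inverse map by Artin–Zhang cohomology over the Rees algebra of $D$, and then shows that an obstruction in Hochschild homology vanishes. I know of no later simplification. The recent paper [BG] still describes the inverse as constructed by noncommutative projective geometry.

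### What is new

The contribution is the proof, and chiefly two steps.

* Lemma 4 embeds an ideal in a unique lattice of operators by comparing leading coefficients. It replaces the noncommutative projective geometry.
* Lemma 6 recovers the $\Pi$-action from the invertibility of the ideal of the diagonal in $X\times X$. It replaces the obstruction theory.

Each step gives both existence and uniqueness, so injectivity and surjectivity are proved together. No recollement, lifting theorem or spectral sequence is needed.

Some supporting ingredients are known, and are reproved here. Lemma 1 is the presentation in [BC, §5.1], and Lemma 3 is essentially in [BW3]. The induced module in Proposition 5 comes from [BCE]. The correction term in (4) is modelled on the formulas of [BC, §6], where it is derived after the theorem.

We use textbook facts about $D$-modules, including Kashiwara's theorem. For (c) we also use the following descriptions of $\operatorname{Pic}(D)$.

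* **(P1)** If $X\not\cong\mathbb A^1$, every invertible $D$-bimodule is isomorphic to ${}_\psi(QD)$, for a fractional ideal $Q$ and an isomorphism $\psi:D\to QDQ^{-1}$ with $\psi(A)=A$ ([CH2]; see [BW3, §3]).
* **(P2)** For $D=\mathbb C\langle x,y\rangle/(yx-xy-1)$, the map $\operatorname{Aut}D\to\operatorname{Pic}(D)$ is an isomorphism [St]. The group $\operatorname{Aut}D$ is generated by the maps $(x,y)\mapsto(x,y+p(x))$ and $(x,y)\mapsto(x+p(y),y)$, with $p$ a polynomial [Di].

## 2. Unpacking the definitions

Put $E=\mathbb D\mathrm{er}(A)$, $\Delta=\Delta_A$ and $I^\vee=\operatorname{Hom}_A(I,A)$. Fix dual bases $s_i\in I$, $w_i\in I^\vee$, so that $s=\sum w_i(s)s_i$ for all $s\in I$. Regard $E=eEe$, $I=eIe_\infty$ and $I^\vee=e_\infty I^\vee e$ as $\tilde A$-bimodules.

**Lemma 1.** *$\Pi$ is the quotient of the tensor algebra $T_{\tilde A}(E\oplus I\oplus I^\vee)$ by the relations*
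$$\Delta=e+\sum s_iw_i,\qquad \sum w_is_i=-ne_\infty. \tag{1}$$

*Proof.* Let $Z=(eB\otimes Be_\infty)\oplus(e_\infty B\otimes Be)$. Every $\delta\in\mathbb D\mathrm{er}(B)$ has $\delta(e)\in Z$, and $z\mapsto ez-ze$ is bijective on $Z$. So $\mathbb D\mathrm{er}(B)=\mathbb D_0\oplus\operatorname{ad}Z$, where $\mathbb D_0=\{\delta:\delta(e)=0\}$. The two off-diagonal corners of $\Delta_B=\operatorname{ad}(1\otimes1)$ generate $\operatorname{ad}Z$. Hence
$$\Pi=T_B\mathbb D_0/(\Delta_0-e+ne_\infty),\qquad \Delta_0=\operatorname{ad}(e\otimes e+e_\infty\otimes e_\infty).$$

An element of $\mathbb D_0$ consists of a derivation $\delta:A\to eB\otimes Be$ and a map $\delta:I\to eB\otimes Be_\infty$ with $\delta(as)=\delta(a)s+a\delta(s)$. Every such derivation of $A$ extends to $I$ by $\delta(s)=\sum\delta(w_i(s))s_i$, and two extensions differ by an $A$-linear map. Therefore
$$\mathbb D_0=\operatorname{Der}(A,eB\otimes Be)\oplus\operatorname{Hom}_A(I,eB\otimes Be_\infty)=B\otimes_{\tilde A}(E\oplus I^\vee)\otimes_{\tilde A}B,$$
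where $w\in I^\vee$ corresponds to $s\mapsto w(s)\otimes e_\infty$. Since $B=T_{\tilde A}I$, this gives $T_B\mathbb D_0=T_{\tilde A}(E\oplus I\oplus I^\vee)$. Finally $\Delta_0=\Delta-\sum s_iw_i+\sum w_is_i$, because both sides restrict to $\Delta$ on $A$ and send $s$ to $s\otimes e_\infty-e\otimes s$. ∎

Let $\mu:A\otimes A\to A$ be multiplication. Its kernel $\mathfrak j$ is an invertible ideal, because the diagonal is a divisor on the smooth surface $X\times X$. Derivations from $A$ are bimodule maps from $\mathfrak j$. So, as an $A\otimes A$-module,
$$E\cong\mathfrak j^{-1},\qquad\text{with }\Delta\text{ corresponding to }1. \tag{2}$$
Thus $E$ is projective, the bimodule $A\Delta A=\mathfrak jE=[A,E]$ is free on $\Delta$, and $d\mapsto\mu\circ d$ identifies $E/A\Delta A$ with $T$.

Write $\bar d\in D$ for the image of $d\in E$. If $d(a)=\sum f\otimes g$, the identities $d(ab)=d(ba)$ give $da-ad=\sum g\Delta f$. Hence $[\bar d,a]=\mu(d(a))$. So $\bar d$ has order at most one, with symbol $\mu\circ d$, and the operators $\bar d$ fill out $A\oplus T$.

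In these generators, $\sigma_\eta$ fixes $A$, $I$ and $I^\vee$, and sends $d$ to $d+\eta(\mu\circ d)$.

Suppose a finite-dimensional module $V\oplus V_\infty$ over the tensor algebra satisfies the first relation in (1). Since $\Delta\in[A,E]$ has trace zero,
$$\operatorname{tr}\Big(\sum w_is_i\,\Big|\,V_\infty\Big)=-\dim V. \tag{3}$$
So in dimension $(n,1)$ the second relation follows from the first. Also, a $\Pi$-module of dimension $(k,k_\infty)$ has $k=nk_\infty$. Hence the modules of dimension $(n,1)$ are simple, and the points of $\mathcal C_n(X,I)$ are their isomorphism classes.

For a finite-dimensional $A$-module $V$, consider the $A$-bimodules
$$H=\operatorname{Hom}_{\mathbb C}(V,I)\ \subset\ H_K=\operatorname{Hom}_{\mathbb C}(V,K).$$

**Lemma 2.** *For each $h\in H_K$ there is a unique bimodule map $E\to H_K$, written $d\mapsto h_d$, with $h_\Delta=h$.*

*Proof.* Take a nonconstant $a\in A$ and put $t=a\otimes1-1\otimes a\in\mathfrak j$. Then $t$ acts $K$-linearly on $H_K$. Its determinant is the characteristic polynomial of $a|_V$ evaluated at $a\in K$, which is nonzero. By (2) we have $td\in A\otimes A$, and the only solution is $h_d=t^{-1}(td)h$. ∎

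## 3. Ideals and lattices

Let $D_K=KD=DK$ be the ring of operators with rational coefficients. Let $F_k$ be its order filtration, so $F_{-1}=0$ and $F_0=K$. For $N\subset D_K$, let $\operatorname{gr}_kN$ be the image of $N\cap F_k$ in $F_k/F_{k-1}=K\otimes_AT^{\otimes k}$. We abbreviate $I\otimes_AT^{\otimes k}$ to $IT^k$.

A *fat ideal* is a finitely generated left $D$-submodule $M\subset D_K$ with $M\cap K\ne0$. Then $KM=D_K$, and $M\subset Df^{-1}$ for some nonzero $f\in A$. Thus $\operatorname{gr}_kM=I_kT^k$ for a chain
$$0\ne I_0\subset I_1\subset\dots\subset Af^{-1}.$$
The chain stabilizes at a fractional ideal, which we call the *type* of $M$.

**Lemma 3.** *$\gamma^{-1}[I]$ is the set of fat ideals of type $I$, modulo $M\sim Mu$ for $u\in A^\times$.*

*Proof.* Every left ideal of $D_K$ is principal. So a nonzero left ideal $M\subset D$ has $KM=D_KP$ for some $P$, and $M$ is isomorphic to the fat ideal $MP^{-1}$. An isomorphism between fat ideals extends to an automorphism of the left module $D_K$. It is therefore right multiplication by some $u\in K^\times$. This multiplies the type by $u$, so it preserves the type exactly when $u\in A^\times$.

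It remains to show that $[M]=[DI]$ in $K_0(D)$ if $M\subset Df^{-1}$ is fat of type $I$. The modules $Df^{-1}/M$ and $Df^{-1}/DI$ have finite support. By Kashiwara's theorem they are finite direct sums of modules $D/D\mathfrak m_x$, $x\in X$. The multiplicity at $x$ is read from the characteristic cycle: it is the length at $x$ of the $k$-th graded piece, for large $k$. For both modules that piece is $(Af^{-1}/I)\otimes_AT^{\otimes k}$. So they are isomorphic, and Schanuel's lemma gives $[M]=[DI]$. ∎

Fix $I$. A *lattice* is a left $A$-submodule $L\subset D_K$ such that
$$\operatorname{gr}_kL=IT^k\ \text{ for all }k\ge0,\qquad TL\subset L+K .$$
In particular $L\cap K=I$.

**Lemma 4.** *Every fat ideal $M$ of type $I$ lies in a unique lattice $L$, and $\dim L/M=\sum_k\dim I/I_k<\infty$.*

*Proof.* We first show:

> $(*)$ Let $L$ be a lattice and $N\subset D_K$ a subspace with $TN\subset N+K$. If $N\subset L+F_r$ for some $r$, then $N\subset L$.

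It suffices to lower $r\ge0$ to $r-1$. Write $P\in N$ as $\ell+R$, with $\ell\in L$ and $R\in F_r$. For every $\partial\in T$,
$$\partial R=\partial P-\partial\ell\in N+L+K\subset L+F_r .$$
So the symbol of $\partial R$ in degree $r+1$ lies in $IT^{r+1}$. Since $T$ is invertible, the symbol of $R$ in degree $r$ lies in $IT^r$. Hence $R\in L+F_{r-1}$, which proves $(*)$.

Now fix $m$ with $I_m=I$.

*Uniqueness.* If $L\supset M$ is a lattice, subtracting leading terms gives $L\subset M+F_{m-1}$, and also the formula for $\dim L/M$. By $(*)$, any two such lattices contain each other.

*Existence.* First work over the local ring $A_x$ of a point $x$, where $(*)$ holds with the same proof. Let $\partial$ generate $T_x$. Choose
$$S=\partial^ma_0+\partial^{m-1}a_1+\dots+a_m\in M_x\qquad(a_k\in K)$$
with $a_0$ generating $I_x$. Put $a_k=0$ for $k>m$, and apply Horner's rule:
$$S_0=a_0,\qquad S_{k+1}=\partial S_k+a_{k+1}.$$
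Then $L_x=\bigoplus_{k\ge0}A_xS_k$ is a lattice over $A_x$, because $S_k$ has symbol $a_0\partial^k$ and $\partial S_k\in S_{k+1}+K$. For $k\ge m$ we have $S_k=\partial^{k-m}S\in M_x$. Subtracting leading terms therefore gives $M_x\subset L_x+F_{m-1}$, and $(*)$ gives $M_x\subset L_x$.

The torsion $A$-module $D_K/M$ is the direct sum of its localizations $D_K/M_x$. Let $L\subset D_K$ be the preimage of $\bigoplus_xL_x/M_x$. Its localizations are the $L_x$, so it is a lattice. ∎

The $S_k$ are the differential parts of the pseudodifferential operators $\partial^{k-m}S$, a basis familiar from Sato's theory of the KP hierarchy.

## 4. From modules to ideals

Let $\mathbf V=V\oplus\mathbb C\xi$ be a $\Pi$-module of dimension $(n,1)$. The action of $I^\vee$ is given by a linear functional $j$ on $I^\vee\otimes_AV$, through $wv=j(w\otimes v)\xi$. Define $h=h^j\in H$ by
$$h^j(v)=\sum j(w_i\otimes v)\,s_i .$$
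Make $\widehat{\mathbf V}=(D_K\oplus V)\oplus\mathbb C\xi$ a $\Pi$-module by
$$\begin{aligned}a(P,v)&=(aP,av),& d(P,v)&=(\bar dP+h_d(v),\,dv),\\ s\cdot\xi&=(s,s\xi),& w(P,v)&=wv.\end{aligned} \tag{4}$$
The relations (1) hold because they hold in $\mathbf V$ and $h_\Delta=h$. The subspace $D_K$ is a submodule on which $\Pi$ acts through $D$, and the quotient is $\mathbf V$. Define
$$M(\mathbf V)=\Pi\xi\cap D_K\ \subset\ \widehat{\mathbf V}.$$
Scalars are automorphisms of $\mathbf V$, so $M(\mathbf V)$ does not depend on the choice of $\xi$.

**Proposition 5.** *The subspace $e\Pi\xi\subset D_K\oplus V$ is the graph of a surjection $\pi:L\to V$, where $L$ is a lattice. Its kernel $M(\mathbf V)$ is a fat ideal of type $I$, isomorphic to $\operatorname{Tor}_1^\Pi(D,\mathbf V)$.*

*Proof.* Let $\mathbf W=\Pi e_\infty\otimes_{e_\infty\Pi e_\infty}\mathbb C\xi$. This module is generated by $e_\infty\mathbf W=\mathbb C\xi$, and it maps onto $\Pi\xi\subset\widehat{\mathbf V}$. Filter $W=e\mathbf W$ by
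$$W_{-1}=0,\qquad W_0=I\xi,\qquad W_{k+1}=W_k+EW_k\quad(k\ge0).$$
Since $I^\vee W\subset\mathbb C\xi$, the space $\bigcup W_k\oplus\mathbb C\xi$ is a submodule. So the filtration is exhaustive. By (1), $\Delta$ preserves each $W_k$. As $E/A\Delta A=T$, we obtain surjections $IT^k\to W_k/W_{k-1}$.

Let $\varphi:W\to D_K$ be the first coordinate of the map to $\widehat{\mathbf V}$. By (4), $\varphi(s\xi)=s$ and $\varphi(dz)\in\bar d\varphi(z)+K$. Hence $\varphi(W_k)\subset F_k$, and the composite
$$IT^k\twoheadrightarrow W_k/W_{k-1}\to F_k/F_{k-1}$$
is the inclusion. So $\operatorname{gr}\varphi$ and $\varphi$ are injective, and $L=\varphi(W)$ is a lattice. It follows that $\mathbf W\cong\Pi\xi$, and that $e\Pi\xi$ is the graph of an $A$-linear map $\pi:L\to V$. This map is onto because $\mathbf V$ is simple.

The $D$-module $M=\ker\pi$ has finite codimension in $L$. So $\operatorname{gr}M$ is a submodule of finite codimension in the Noetherian $\operatorname{gr}D$-module $\bigoplus IT^k$. Thus $M$ is finitely generated, fat, and of type $I$.

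Finally, $\mathbf W$ has a presentation by direct sums of copies of the projective module $\Pi e_\infty$, and $D\otimes_\Pi\Pi e_\infty=0$. So $\operatorname{Tor}_i^\Pi(D,\mathbf W)=0$ for $i=0,1$. The sequence $0\to M\to\mathbf W\to\mathbf V\to0$ then gives $\operatorname{Tor}_1^\Pi(D,\mathbf V)\cong D\otimes_\Pi M=M$. ∎

## 5. From ideals to modules

**Lemma 6.** *Let $V$ be a finite-dimensional $A$-module, and let $\rho:E\to H_K/H$ be a bimodule map with $\rho(\Delta)=0$. There is a unique linear functional $j$ on $I^\vee\otimes_AV$ such that $\rho(d)=h^j_d\bmod H$ for all $d\in E$.*

*Proof.* Since $E$ is projective, $\rho$ lifts to a bimodule map $E\to H_K$. By Lemma 2 the lift is $d\mapsto h_d$ for some $h$, and $h\in H$ because $\rho(\Delta)=0$.

By (2), two elements $h,h'\in H$ give the same $\rho$ exactly when $\mathfrak j^{-1}(h-h')\subset H$, that is, when $h-h'\in\mathfrak jH$. Now $H/\mathfrak jH=I\otimes_AV^*$. The map $j\mapsto h^j\bmod\mathfrak jH$ is the standard isomorphism
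$$(I^\vee\otimes_AV)^*=\operatorname{Hom}_A(I^\vee,V^*)\cong I\otimes_AV^*,$$
written in dual bases. ∎

**Proposition 7.** *The map $\mathbf V\mapsto M(\mathbf V)$ is a bijection from $\bigsqcup_n\mathcal C_n(X,I)$ to the set of fat ideals of type $I$.*

*Proof.* Let $M$ be fat of type $I$, and let $L$ be its lattice from Lemma 4. Put $V=L/M$ and $n=\dim V$, and let $\pi:L\to V$ be the projection.

We claim that $\mathbf V=V\oplus\mathbb C\xi$ has exactly one $\Pi$-module structure, extending its $\tilde A$-module structure, for which $\operatorname{graph}(\pi)\oplus\mathbb C\xi$ is a submodule of $\widehat{\mathbf V}$. By (4), this requirement says that for all $s\in I$, $d\in E$ and $\ell\in L$,
$$s\xi=\pi(s),\qquad \bar d\ell+h^j_d(\pi\ell)\in L,\qquad d\,\pi(\ell)=\pi\big(\bar d\ell+h^j_d(\pi\ell)\big). \tag{5}$$

Since $\bar dL\subset L+K$ and $\bar dM\subset M$, the formula
$$\rho(d)(\pi\ell)=-\bar d\ell\bmod L\ \in\ (L+K)/L=K/I$$
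defines a bimodule map $\rho:E\to H_K/H$, and $\rho(\Delta)=0$. By Lemma 6, the middle condition in (5) holds for exactly one $j$. The other two conditions then define the actions of $I$ and $E$. The latter is well defined because $\bar dM\subset M$. Taking $d=\Delta$ gives the first relation in (1), and (3) gives the second. This proves the claim.

For this structure $e\Pi\xi\subset\operatorname{graph}(\pi)$. So the lattice attached to $\mathbf V$ in Proposition 5 lies in $L$. The two lattices have the same symbols, so they are equal. Hence $M(\mathbf V)=\ker\pi=M$.

Conversely, suppose $M(\mathbf V')=M$. The lattice attached to $\mathbf V'$ contains $M$, so it equals $L$ by Lemma 4. Proposition 5 then identifies $e\mathbf V'$ with $L/M$ in such a way that (5) holds. By the claim, $\mathbf V'\cong\mathbf V$. ∎

**Example.** Let $A=I=\mathbb C[x]$. Then $E$ is free on the derivation $y$ with $y(x)=1\otimes1$, and $\Delta=yx-xy$. Take $\bar y=\partial$ and $S=\partial+x^{-1}$. Since $\partial x=xS$, the space $M=Ax\oplus DS$ is a fat ideal. Its lattice is $L=A\oplus DS$, so $V$ is spanned by $v=\pi(1)$, with $xv=0$. Condition (5) gives $h_y(v)=x^{-1}$ and $yv=0$. Thus $h(v)=h_y(xv)-xh_y(v)=-1$, as (1) requires.

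### Proof of (a) and (b)

Extend $\bar\sigma_\eta$ to $D_K$, fixing $K$. Passing from $\mathbf V$ to $\eta\cdot\mathbf V$ does not change $h$. So by (4), the map $(P,v)\mapsto(\bar\sigma_\eta P,v)$, $\xi\mapsto\xi$, is an isomorphism $\eta\cdot\widehat{\mathbf V}\to\widehat{\eta\cdot\mathbf V}$. Therefore
$$M(\eta\cdot\mathbf V)=\bar\sigma_\eta\big(M(\mathbf V)\big)\cong\eta\cdot M(\mathbf V). \tag{6}$$
For $\eta=\operatorname{dlog}u$ with $u\in A^\times$, we have $\bar\sigma_\eta(P)=u^{-1}Pu$, and hence $M(\eta\cdot\mathbf V)=M(\mathbf V)u$.

The bijection of Proposition 7 thus matches $\Lambda$-orbits with $A^\times$-orbits. By Lemma 3 it induces a bijection $\bigsqcup_n\overline{\mathcal C}_n(X,I)\to\gamma^{-1}[I]$. This bijection is given by $\operatorname{Tor}_1^\Pi(D,-)$ by Proposition 5, and it is $\Gamma$-equivariant by (6). ∎

## 6. The Picard group

**Lemma 8.** *There is an algebra isomorphism $\Pi_{QI}\to\Pi_I^Q$ that is the identity on $\tilde A$.*

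*Proof.* Put $c=\sum s_i\otimes w_i$ and
$$G=\big(E\oplus A\oplus(I\otimes I^\vee)\big)\big/A(\Delta-1-c)A .$$
By (2) there is an extension of $A$-bimodules
$$0\to A\oplus(I\otimes I^\vee)\to G\to T\to0. \tag{7}$$
By Lemma 1, $\Pi_I$ is built from $I$ and (7) as follows. In $T_{\tilde A}(G\oplus I\oplus I^\vee)$, identify $A\oplus(I\otimes I^\vee)\subset G$ with the corresponding tensors of degrees $0$ and $2$. Then set the canonical element of $I^\vee\otimes_AI$ equal to $-ne_\infty$.

The functor $Y\mapsto Y^Q$ is exact and preserves tensor products over $\tilde A$. It fixes $A$ and $T$, and it sends $I$ and $I^\vee$ to $QI$ and $(QI)^\vee$. So $\Pi_I^Q$ is built in the same way from $QI$ and the extension $G^Q$.

Choose $q_k\in Q$ and $q_k'\in Q^{-1}$ with $\sum q_kq_k'=1$. For an $A$-bimodule $Y$, define a bimodule map $\theta:Y\to Y^Q$ by $\theta y=\sum q_k\otimes y\otimes q_k'$. It is the identity for $Y=A$ and $Y=T$. The element $\theta c$ gives dual bases for $QI$. Let $G'$ be the corresponding extension (7) for $QI$.

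Apply $\theta$ on $E$ and the identity on $A\oplus(QI\otimes(QI)^\vee)$. This sends $\Delta-1-\theta c$ to $\theta(\Delta-1-c)$, which is zero in $G^Q$. So it defines a map $G'\to G^Q$ that is the identity on both ends of the extensions. By the five lemma it is an isomorphism. ∎

### Proof of (c)

*Lifts exist.* Suppose first that $X\not\cong\mathbb A^1$. Write $\mathcal P={}_\psi(QD)$ as in (P1), and put $\tau=\psi|_A$. The extension of $\psi$ to $D_K$ identifies $D\tau^{-1}(QI)$ with ${}_\psi(QDI)=\mathcal P\otimes_DDI$. So the hypothesis $[\mathcal P]\cdot[I]=[J]$ says that $\tau(J)\cong QI$.

Hence $\tau$ extends to an isomorphism $A[J]\to A[QI]$ fixing $e_\infty$, and so to an isomorphism $\Pi_J\to\Pi_{QI}$. Composing with Lemma 8 gives $\Psi':\Pi_J\to\Pi_I^Q$, whose reduction $\psi'$ modulo $e_\infty$ agrees with $\psi$ on $A$.

The automorphism $\alpha=\psi'^{-1}\psi$ of $D$ fixes $A$ pointwise. For $\partial\in T$, the operator $\alpha(\partial)-\partial$ commutes with $A$, so it lies in $A$. It depends $A$-linearly on $\partial$. Thus $\alpha=\bar\sigma_\eta$ for some $\eta$, and $\Psi'\sigma_\eta$ is a lift of $\mathcal P$.

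If $X=\mathbb A^1$, we may take $I=J=Q=A$. The relations (1) become $yx-xy=e+sw$ and $ws=-ne_\infty$. The generators in (P2) preserve $yx-xy$ in the free algebra, so they lift to automorphisms of $\Pi$ fixing $s$ and $w$. Hence every $\mathcal P$ has a lift.

*Every lift has the stated properties.* The functor $\tilde Q\otimes_{\tilde A}-$ is a Morita equivalence from $\Pi_I$ to $\Pi_I^Q$. It preserves dimension vectors, since $Q$ is locally free of rank one. It and its inverse take algebraic families of modules to algebraic families, since $\tilde Q^{\pm1}$ are finitely generated projective. So $f_\Psi$ is an isomorphism of varieties.

For any $\Pi_I$-module $Y$ there is a natural isomorphism
$$D\otimes_{\Pi_J}(\tilde Q\otimes_{\tilde A}Y)\cong\mathcal P\otimes_D(D\otimes_{\Pi_I}Y),$$
as both sides equal $Q\otimes_A(Y/\Pi_Ie_\infty Y)$ with $D$ acting through $\psi$. Applying this to a projective resolution of $\mathbf V$ gives
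$$\operatorname{Tor}_1^{\Pi_J}(D,f_\Psi\mathbf V)\cong\mathcal P\otimes_D\operatorname{Tor}_1^{\Pi_I}(D,\mathbf V).$$

By (a), two modules lie in the same $\Lambda$-orbit exactly when their $\operatorname{Tor}_1$ modules are isomorphic. So $f_\Psi$ descends to a bijection $\bar f_{\mathcal P}$ with $\omega_n\circ\bar f_{\mathcal P}=(\mathcal P\otimes_D-)\circ\omega_n$. Since $\omega_n$ is injective, this identity shows that $\bar f_{\mathcal P}$ depends only on $[\mathcal P]$ and is compatible with products in $\operatorname{Pic}(D)$. ∎

## References

[BC] Yu. Berest, O. Chalykh, *Ideals of rings of differential operators on algebraic curves (with an appendix by G. Wilson)*, J. Pure Appl. Algebra 216 (2012), 1493–1527; arXiv:0809.3258.

[BC07] Yu. Berest, O. Chalykh, *$A_\infty$-modules and Calogero–Moser spaces*, J. reine angew. Math. 607 (2007), 69–112.

[BCE] Yu. Berest, O. Chalykh, F. Eshmatov, *Recollement of deformed preprojective algebras and the Calogero–Moser correspondence*, Moscow Math. J. 8 (2008), 21–37.

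[BG] Yu. Berest, I. Goldberg, *Strongly holonomic functions on curves*, arXiv:2611.29063 (2026).

[BN] D. Ben-Zvi, T. Nevins, *Perverse bundles and Calogero–Moser spaces*, Compos. Math. 144 (2008), 1403–1428.

[BW1] Yu. Berest, G. Wilson, *Automorphisms and ideals of the Weyl algebra*, Math. Ann. 318 (2000), 127–147.

[BW2] Yu. Berest, G. Wilson, *Ideal classes of the Weyl algebra and noncommutative projective geometry (with an appendix by M. Van den Bergh)*, Int. Math. Res. Not. 2002, no. 26, 1347–1396.

[BW3] Yu. Berest, G. Wilson, *Differential operators on an affine curve: ideal classes and Picard groups*, arXiv:0810.0223.

[CB] W. Crawley-Boevey, *Preprojective algebras, differential operators and a Conze embedding for deformations of Kleinian singularities*, Comment. Math. Helv. 74 (1999), 548–574.

[CH1] R. C. Cannings, M. P. Holland, *Right ideals of rings of differential operators*, J. Algebra 167 (1994), 116–141.

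[CH2] R. C. Cannings, M. P. Holland, *Étale covers, bimodules and differential operators*, Math. Z. 216 (1994), 179–194.

[Di] J. Dixmier, *Sur les algèbres de Weyl*, Bull. Soc. Math. France 96 (1968), 209–242.

[St] J. T. Stafford, *Endomorphisms of right ideals of the Weyl algebra*, Trans. Amer. Math. Soc. 299 (1987), 623–639.

[W] G. Wilson, *Collisions of Calogero–Moser particles and an adelic Grassmannian*, Invent. Math. 133 (1998), 1–41.
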